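# Sets of large returns for five-point patterns in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime, let $c_0,\dots,c_k\in\mathbb F_p$ be distinct, and let $(T_g)$ be an ergodic measure preserving action of $\mathbb F_p^\omega$. Bergelson, Tao and Ziegler asked whether there is an exponent $C$, independent of the action, for which the sets
$$\{g\,:\,\mu(T_{c_0g}^{-1}A\cap\cdots\cap T_{c_kg}^{-1}A)>\mu(A)^C-\epsilon\}$$
are always syndetic. We show that the answer is positive for every pattern with at most five points. In particular, it is positive for five-term progressions, for which no such exponent exists over $\mathbb Z$. One can take $C=O(\log p)$ for four points and $C=O(\log^2p)$ for five points. Moreover, we show that for four or more points the exponent cannot be chosen independently of $p$, and that the order $\log p$ is optimal for four points.

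As a combinatorial application, every subset of $\mathbb F_p^n$ of density $\alpha$ contains $(\alpha^C-o(1))p^n$ five-term progressions which share one non-zero common difference. For fixed $p\ge7$, patterns with six or more points remain open.

## 1. Introduction

### 1.1. Large returns for $\mathbb Z$-actions

A subset of an abelian group is *syndetic* if finitely many of its translates cover the group. The model for the results of this paper is the following classical theorem.

**Theorem 1.1** (Khintchine [Kh]). *For every invertible probability preserving system $(X,\mathcal A,\mu,T)$, every $A\in\mathcal A$ and every $\epsilon>0$, the set $\{n:\mu(A\cap T^{-n}A)>\mu(A)^2-\epsilon\}$ is syndetic.*

For arithmetic progressions, this phenomenon survives up to length four and then disappears entirely.

**Theorem 1.2** (Bergelson, Host, Kra and Ruzsa [BHK]). *If $T$ is ergodic and $k\le3$, then the set*
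$$\{n:\mu(A\cap T^{-n}A\cap\cdots\cap T^{-kn}A)>\mu(A)^{k+1}-\epsilon\}$$
*is always syndetic. For $k=4$ this fails, and it still fails when $k+1$ is replaced by any larger exponent.*

The finitary counterparts of the positive statements are due to Green [Gr] and to Green and Tao [GT]. Sah, Sawhney and Zhao [SSZ] determined which patterns in $\mathbb Z^r$ admit the exponent suggested by random sets. They also record that no power bound holds for any pattern with at least five points. For related results see [DLMS], [BSST], [CDH] and [SZ].

Recently, Bergelson and Zelada [BZ] settled the corresponding problem for commuting transformations with non-constant polynomial iterates vanishing at zero. Linearly independent iterates have the bound suggested by independence, while dependent iterates have no power bound at all. Their proof has two halves.

- **Lower bounds.** Following [FK], one passes to characteristic factors and restricts to times at which the Kronecker factor almost returns to its initial position. What remains is an inequality for a single function, which is supplied by a lemma of Chu [Ch].
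- **Upper bounds.** As in [BHK], a linear relation among the iterates is realized in the fibres of a skew product. A Behrend set [Be] placed in the fibres then makes all intersections small.

Thus the existence of a power bound is decided by the linear relations which survive in the fibres over the Kronecker factor. We apply this principle in characteristic $p$. For five-point patterns some relations do survive. However, there are just few enough of them for the polynomial method to take the place of Chu's lemma.

### 1.2. Large returns for $\mathbb F_p^\omega$-actions: the main result

Let $G=\mathbb F_p^\omega$ be the $\mathbb F_p$-vector space with basis $e_1,e_2,\dots$. A *system* is a measure preserving action $(T_g)_{g\in G}$ on a standard probability space $(X,\mathcal A,\mu)$. A *pattern* is a tuple $\mathbf c=(c_0,\dots,c_k)$ of distinct elements of $\mathbb F_p$. For $A\in\mathcal A$, put
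$$I_{\mathbf c}(A,g)=\mu(T_{c_0g}^{-1}A\cap\cdots\cap T_{c_kg}^{-1}A).$$
We call $C\geq 1$ *admissible* for $\mathbf c$ if the set
$$R^{\mathbf c}_{C,\epsilon}(A)=\{g\in G: I_{\mathbf c}(A,g)>\mu(A)^C-\epsilon\}$$
is syndetic for every ergodic system, every $A$ and every $\epsilon>0$. The least admissible exponent is denoted by $C_p(\mathbf c)$. If there is none, we put $C_p(\mathbf c)=\infty$.

**Theorem 1.3** (Bergelson, Tao and Ziegler [BTZ]). *The exponent $k+1$ is admissible when $k\le2$. It is also admissible when $k=3$ and $c_0+c_3=c_1+c_2$.*

It is shown in [BTZ] that $k+1$ fails to be admissible for generic patterns with $k\ge3$. The following question is left open there.

**Question 1.4** ([BTZ, Section 1]). Does a weakened Khintchine property hold, in which $\mu(A)^{k+1}$ is replaced by a larger power of $\mu(A)$? That is, is $C_p(\mathbf c)$ finite?

Our main result answers this for four and five points. It therefore answers Question 1.4 completely for $p\le5$. It also shows that the counterexample in Theorem 1.2 has no analogue in fixed characteristic. All logarithms are natural.

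**Theorem 1.5.** *Let $p$ be a prime and let $\mathbf c$ be a pattern in $\mathbb F_p$.*

1. *If $\mathbf c$ has four points, then $C_p(\mathbf c)\le80\log p$.*
2. *If $\mathbf c$ has five points, then $C_p(\mathbf c)\le4\cdot10^4\log^2p$.*

The dependence on $p$ cannot be removed, and in item 1 it has the correct order.

**Theorem 1.6.** *For every prime $p\ge5$,*
$$C_p(0,1,2,3,4)\ge1+\frac{\log p}{\log4}.$$
*If $p\equiv1\pmod3$ and $\zeta\in\mathbb F_p$ is a primitive cube root of unity, then*
$$C_p(0,1,\zeta,\zeta^2)\ge1+\frac{\log p}{\log3}.$$
*Consequently, an exponent which depends only on $k$ and is admissible for all primes and all $(k+1)$-point patterns exists if and only if $k\le2$.*

Theorem 1.5 has the following consequence for finite sets.

**Corollary 1.7.** *Let $\mathbf c$ have four or five points, let $C$ be the corresponding bound in Theorem 1.5, and let $\epsilon>0$. There is $\eta=\eta(p,\epsilon)>0$ with the following property. For every $n$ and every $B\subseteq\mathbb F_p^n$ of density $\alpha$, at least $\eta p^n$ elements $d\in\mathbb F_p^n$ satisfy*
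$$|\{x: x+c_0d,\dots,x+c_kd\in B\}|>(\alpha^C-\epsilon)p^n.$$

To our knowledge, the lower bounds previously available for five points came from averaging a Szemerédi-type theorem, and were not of power type.

**Remark 1.8.** Ergodicity plays an essential role. Consider the non-ergodic action $T_g(x,y)=(x,y+x(g))$ on $\operatorname{Hom}(G,\mathbb F_p^m)\times\mathbb F_p^m$, and let $A=\{y\in B\}$. For $g\ne0$, the number $I_{\mathbf c}(A,g)$ is the density of *all* copies of $\mathbf c$ in $B$. So a non-ergodic version of Theorem 1.5 would give exponential bounds for sets without four- or five-term progressions. We know of no such bounds.

**Remark 1.9.** The proof of Theorem 1.5 combines the limit formula of [BTZ] with the polynomial method of Croot, Lev and Pach [CLP], Ellenberg and Gijswijt [EG], and Tao [Ta].

- The inequality needed for four points also follows, up to the constant, from the removal lemmas of Fox and Lovász [FL] and of Fox, Lovász and Sauermann [FLS]. We use their sampling idea.
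- For five points, we reduce the problem to counting solutions of two linear equations in five unknowns. The existence of non-degenerate solutions in sets of exponentially small density is a special case of a theorem of Gijswijt [Gi]; see also Sauermann [Sa]. We follow Gijswijt's strategy of raising the rank of a solution one step at a time, and give a direct proof which tracks the dependence on $p$.

**Question 1.10.** Is $C_p(\mathbf c)$ finite for patterns with six or more points? Is $C_p(0,1,2,3,4)=O(\log p)$?

We are not able to answer either question. The obstacle to the first is described in Remark 4.2.

The paper is organized as follows. Section 2 collects the results which we quote. In Section 3 we prove a counting theorem for quadratic polynomials with values in a dense set. Theorem 1.5, Corollary 1.7 and Theorem 1.6 are proved in Sections 4, 5 and 6, respectively.

## 2. Background

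### 2.1. The limit formula

Let $U$ be a compact metrizable abelian group with $pU=0$. A *random polynomial of degree at most $j$ in $U$* is a map $t\mapsto u_0+tu_1+\cdots+t^ju_j$ on $\mathbb F_p$ whose coefficients are independent and Haar distributed. By Lagrange interpolation, its values at any $j+1$ distinct points are independent and Haar distributed.

For a pattern $\mathbf c$ with $k+1$ points, put
$$\lambda_i=\prod_{l\ne i}(c_i-c_l)^{-1}.$$
The $\lambda_i$ are non-zero and sum to zero. The tuple of values on $\mathbf c$ of a random polynomial of degree at most $k-1$ is Haar distributed on the group
$$\Big\{(y_0,\dots,y_k)\in U^{k+1}:\sum_i\lambda_iy_i=0\Big\}.\tag{2.1}$$

The next statement combines the description of the characteristic factors and the limit formula given in [BTZ, Section 1].

**Theorem 2.1** ([BTZ]). *Let $2\le k<p$ and let $(X,\mathcal A,\mu,(T_g))$ be an ergodic system. There exist compact metrizable abelian groups $U_1,\dots,U_{k-1}$ with $pU_j=0$, a homomorphism $\theta:G\to U_1$, and a measurable map*
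$$\pi=(\pi_1,\dots,\pi_{k-1}):X\to U_1\times\cdots\times U_{k-1}$$
*with the following properties. The map $\pi$ sends $\mu$ to Haar measure, and $\pi_1(T_gx)=\pi_1(x)+\theta(g)$. For every pattern $(c_0,\dots,c_k)$, all $f_0,\dots,f_k\in L^\infty(\mu)$ and every Følner sequence $(\Phi_N)$ in $G$,*
$$\lim_{N\to\infty}\frac1{|\Phi_N|}\sum_{g\in\Phi_N}\int_X\prod_{i=0}^kf_i(T_{c_ig}x)\,d\mu(x)=\mathbb E\prod_{i=0}^k\tilde f_i\big(P_1(c_i),\dots,P_{k-1}(c_i)\big).$$
*Here $\tilde f_i\circ\pi=\mathbb E(f_i\mid\pi)$, the $P_j$ are independent, and $P_j$ is a random polynomial of degree at most $j$ in $U_j$.*

### 2.2. The polynomial method

Every function $\mathbb F_p^m\to\mathbb F_p$ is a unique linear combination of *reduced* monomials, in which each exponent is at most $p-1$. Reducing a polynomial does not increase its degree in any set of variables.

The exponents of a uniformly chosen reduced monomial are independent and uniform in $\{0,\dots,p-1\}$. Hoeffding's inequality therefore gives the following.

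**Lemma 2.2.** *Let $\gamma>0$. At most $p^me^{-2\gamma^2m}$ reduced monomials in $m$ variables have degree at most $(\frac12-\gamma)(p-1)m$. The same bound holds for those of degree at least $(\frac12+\gamma)(p-1)m$.*

We also need the standard slice rank bound.

**Lemma 2.3** (Cf. [EG], [Ta]). *Consider $r$ homogeneous linear equations over $\mathbb F_p$ in $n$ unknowns which are satisfied by all constant tuples. Suppose that $\gamma=\frac12-\frac rn>0$. If $E\subseteq\mathbb F_p^m$ contains only constant solutions, then $E$ has density at most $ne^{-2\gamma^2m}$.*

*Proof.* The indicator function of the solution set in $(\mathbb F_p^m)^n$ is a polynomial of degree at most $r(p-1)m$. Each of its monomials has degree at most $\frac rn(p-1)m$ in one of the $n$ vector variables. By Lemma 2.2, the indicator is a sum of at most $np^me^{-2\gamma^2m}$ *slices*. A slice is the product of a function of one vector variable and a function of the others.

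On $E^n$ the indicator is that of the diagonal. By Tao's lemma ([Ta]; see also [B+]), the diagonal is not a sum of fewer than $|E|$ slices. ∎

## 3. Parabolas in dense sets

Let $V$ be a finite-dimensional vector space over $\mathbb F_p$, and fix a pattern $\mathbf c$ with four or five points. In particular, $p\geq 5$.

A *parabola* in $V$ is a polynomial $P(t)=a+tb+t^2s$ with $a,b,s\in V$. Its *rank* is the dimension of the span of $b$ and $s$. We say that $P$ *lies in* $B\subseteq V$ if $P(c_i)\in B$ for all $i$. For $f:V\to[0,1]$, put
$$\Lambda(f)=\mathbb E_P\prod_if(P(c_i)),$$
where $P$ is a uniformly random parabola. We write $\Lambda(B)$ for $\Lambda(\mathbf 1_B)$. The goal of this section is the following inequality.

**Theorem 3.1.** *Let $f:V\to[0,1]$.*

1. *If $\mathbf c$ has four points, then $\Lambda(f)\ge(\mathbb Ef)^{80\log p}$.*
2. *If $\mathbf c$ has five points, then $\Lambda(f)\ge(\mathbb Ef)^{2\cdot10^4\log^2p}$.*

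Throughout this section, $\kappa$ denotes a positive constant which depends only on $p$ and may change from line to line.

### 3.1. Three elementary observations

The first observation allows us to work with sets and to ignore constant factors.

**Lemma 3.2.** *Suppose that $\Lambda(B)\ge\kappa\alpha^C$ for every $V$ and every $B\subseteq V$ of density $\alpha$. Then $\Lambda(f)\ge(\mathbb Ef)^{C+k+1}$ for every $V$ and every $f:V\to[0,1]$.*

*Proof.* Let $\alpha=\mathbb Ef$. The set $\{f\ge\alpha/2\}$ has density at least $\alpha/2$, so $\Lambda(f)\ge\kappa(\alpha/2)^{C+k+1}$. Apply this to $f^{\otimes n}$ on $V^n$. Since $\Lambda(f^{\otimes n})=\Lambda(f)^n$, it remains to take $n$-th roots and let $n\to\infty$. ∎

The second allows us to enlarge the family of configurations being counted.

**Lemma 3.3.** *If $F,F'$ are random variables with values in $[0,1]$ and $Z$ is any random variable, then*
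$$\mathbb E\big[\mathbb E(F\mid Z)\,\mathbb E(F'\mid Z)\big]\ge\big(\mathbb E[FF']\big)^2.$$

*Proof.* Both conditional expectations are at least $\mathbb E(FF'\mid Z)$. Now use Jensen's inequality. ∎

The third concerns sampling. Let $\phi:\mathbb F_p^m\to V$ be a uniformly random affine map, with linear part $\phi_0$. We will use two facts.

- **(S1)** If $a\in\mathbb F_p^m$ and $v_1,\dots,v_r\in\mathbb F_p^m$ are linearly independent, then $(\phi(a),\phi_0(v_1),\dots,\phi_0(v_r))$ is uniform in $V^{r+1}$.
- **(S2)** A random variable with values in $[0,1]$ and mean at least $\beta$ is at least $\beta/2$ with probability at least $\beta/2$.

In particular, if $B$ has density $\alpha$, then $\phi^{-1}(B)$ has density at least $\alpha/2$ with probability at least $\alpha/2$.

### 3.2. The proof of item 1 in Theorem 3.1

Let $B\subseteq V$ have density $\alpha>0$. Since $p$ is odd, the sums $\lambda_1+\lambda_2$, $\lambda_1+\lambda_3$ and $\lambda_2+\lambda_3$ cannot all vanish. After re-indexing, we may assume that $\lambda_2+\lambda_3\ne0$. Let $\tau$ be the proportion of the solutions in $V^3$ of
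$$\lambda_0y_0+\lambda_1y_1+(\lambda_2+\lambda_3)y_2=0\tag{3.1}$$
which belong to $B^3$.

Take $m=\lceil18\log(7/\alpha)\rceil$, so that $3e^{-m/18}<\alpha/2$. By Lemma 2.3 and (S2), the set $\phi^{-1}(B)$ contains a non-constant solution of (3.1) with probability at least $\alpha/2$. There are fewer than $p^{2m}$ non-constant solutions in $\mathbb F_p^m$. By (S1), $\phi$ sends each of them to a uniformly random solution in $V$. Hence $\alpha/2\le p^{2m}\tau$, and so
$$\tau\ge\kappa\alpha^{1+36\log p}.$$

Now let $(y_0,y_1,y_2)$ be a uniformly random solution of (3.1), and put $y_3=y_2$. Each of the pairs $(y_0,y_2)$ and $(y_1,y_3)$ is uniform in $V^2$. Set
$$Z=\lambda_0y_0+\lambda_2y_2=-\lambda_1y_1-\lambda_3y_3,\qquad F=\mathbf 1_B(y_0)\mathbf 1_B(y_2),\qquad F'=\mathbf 1_B(y_1)\mathbf 1_B(y_3).$$
For a uniformly random element of (2.1), the same two pairs are again uniform, and they are conditionally independent given $Z$. Therefore, by Lemma 3.3,
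$$\Lambda(B)=\mathbb E\big[\mathbb E(F\mid Z)\,\mathbb E(F'\mid Z)\big]\ge\tau^2\ge\kappa\alpha^{2+72\log p}.$$
Since $6+72\log p\le80\log p$, Lemma 3.2 completes the proof. ∎

### 3.3. The proof of item 2 in Theorem 3.1

From now on $\mathbf c$ has five points. A tuple $(y_0,\dots,y_4)$ is the tuple of values of a parabola if and only if
$$L(y_1,y_2,y_3,y_4)=0\quad\text{and}\quad y_0=L'(y_1,y_2,y_3).\tag{3.2}$$
Here $L$ and $L'$ are the linear forms given by Lagrange interpolation.

Choose a set $\mathcal Q$ of $p+1$ scalar polynomials which represent the non-zero elements of $\operatorname{span}(t,t^2)$ up to scalar multiples. Every parabola of rank one has the form $a+q(t)v$ with $q\in\mathcal Q$ and $v\ne0$. For $q\in\mathcal Q$, put
$$\Lambda_q(B)=\mathbb E_{a,v\in V}\prod_{i=0}^4\mathbf 1_B(a+q(c_i)v).$$

Lemma 2.3 produces non-constant parabolas, but they may all have rank one. The next lemma passes from rank one to rank two.

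**Lemma 3.4.** *Suppose that no parabola of rank two lies in $E\subseteq\mathbb F_p^m$. Then $\Lambda_q(E)\le3p\,e^{-m/64}$ for every $q\in\mathcal Q$.*

*Proof.* The polynomial $q$ takes each value at most twice. So we can re-index the pattern to have
$$q(c_1)\ne q(c_2)\quad\text{and}\quad q(c_3)\ne q(c_4).$$
Indeed, list the five points so that equal values of $q$ are adjacent. Then pair the first point with the third, and the second with the fourth.

For $\sigma=(a,v)$ write $\sigma_i=a+q(c_i)v$. Let $\Sigma$ be the set of those $\sigma$ for which all five $\sigma_i$ belong to $E$. Thus $|\Sigma|=\Lambda_q(E)p^{2m}$.

*Step 1: A polynomial supported on $E$.* By Lemma 2.2, the functions of degree at most $\frac34(p-1)m$ form a subspace of codimension at most $p^me^{-m/8}$. Those which vanish off $E$ therefore form a space of dimension at least $|E|-p^me^{-m/8}$.

A space of functions of dimension $r$ restricts isomorphically to some set of $r$ points, and so contains a function which equals $1$ at these points. Hence there is a polynomial $h$ of degree at most $\frac34(p-1)m$ which vanishes off $E$ and has at most $p^me^{-m/8}$ zeros in $E$.

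Let $\Sigma'$ consist of those $\sigma=(a,v)\in\Sigma$ with $v\ne0$ and $h(\sigma_0)\ne0$. Each value of $\sigma_0$ arises from exactly $p^m$ pairs $(a,v)$. Consequently,
$$|\Sigma'|\ge|\Sigma|-p^m-p^{2m}e^{-m/8}.\tag{3.3}$$

*Step 2: A matrix of small rank.* Define a matrix over $\mathbb F_p$, with rows indexed by $(y_1,y_2)$ and columns indexed by $(y_3,y_4)$, by
$$M\big((y_1,y_2),(y_3,y_4)\big)=\mathbf 1\big[L(y_1,y_2,y_3,y_4)=0\big]\cdot h\big(L'(y_1,y_2,y_3)\big).$$
This is a polynomial of degree at most $\frac74(p-1)m$. Each of its monomials has degree at most $\frac7{16}(p-1)\cdot2m$ either in the $2m$ row variables or in the $2m$ column variables. Group the monomials according to this factor of low degree. Lemma 2.2, with $2m$ variables and $\gamma=\frac1{16}$, gives
$$\operatorname{rank}M\le2p^{2m}e^{-m/64}.\tag{3.4}$$

*Step 3: A large triangular submatrix.* For $\sigma,\rho\in\Sigma'$, put
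$$M_{\sigma,\rho}=M\big((\sigma_1,\sigma_2),(\rho_3,\rho_4)\big).$$
By (3.2), $M_{\sigma,\sigma}=h(\sigma_0)\ne0$. We claim that for each $\sigma$ there are at most $p$ elements $\rho$ with $M_{\sigma,\rho}\ne0$.

If $M_{\sigma,\rho}\ne0$, then some parabola $P$ takes the values $\sigma_1,\sigma_2,\rho_3,\rho_4$ at $c_1,c_2,c_3,c_4$ and satisfies $h(P(c_0))\ne0$. This parabola lies in $E$, so its rank is at most one. Since $\sigma_1\ne\sigma_2$, all its values belong to the affine line through $\sigma_1$ and $\sigma_2$. Exactly $p$ parabolas take values in this line and have the prescribed values at $c_1$ and $c_2$. Each of them determines $(\rho_3,\rho_4)$, and hence $\rho$, because $q(c_3)\ne q(c_4)$. This proves the claim.

Now pick any $\sigma\in\Sigma'$, discard all $\rho$ with $M_{\sigma,\rho}\ne0$, and repeat with the remaining elements. We pick at least $|\Sigma'|/p$ elements. They index a triangular submatrix with non-zero diagonal, so
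$$|\Sigma'|\le p\operatorname{rank}M.$$
Together with (3.3) and (3.4), this gives
$$\Lambda_q(E)\le p^{-m}+e^{-m/8}+2p\,e^{-m/64}\le3p\,e^{-m/64}.\qquad∎$$

*Proof of item 2 in Theorem 3.1.* Let $B\subseteq V$ have density $\alpha>0$. We sample twice.

*First sample.* Take $m=\lceil50\log(11/\alpha)\rceil$, so that $5e^{-m/50}<\alpha/2$. Apply Lemma 2.3 to the two equations (3.2), for which $\gamma=\frac1{10}$. With probability at least $\alpha/2$, some non-constant parabola lies in $\phi^{-1}(B)$.

By (S1), a given parabola of rank two lies in $\phi^{-1}(B)$ with probability $\Lambda(B)$. A given parabola $a+q(t)v$ with $v\ne0$ does so with probability $\Lambda_q(B)$. The union bound yields
$$\frac\alpha2\le p^{3m}\Lambda(B)+p^{2m}\sum_{q\in\mathcal Q}\Lambda_q(B).$$
Thus either $\Lambda(B)\ge\kappa\alpha^{1+150\log p}$, or there is $q\in\mathcal Q$ with
$$\beta:=\Lambda_q(B)\ge\kappa\alpha^{1+100\log p}.\tag{3.5}$$

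*Second sample.* Suppose that (3.5) holds. Now take $m=\lceil64\log(8p/\beta)\rceil$, so that $3pe^{-m/64}<\beta/2$, and let $\phi$ be a random affine map from this new space $\mathbb F_p^m$ to $V$.

The mean of $\Lambda_q(\phi^{-1}(B))$ is at least $\beta$. Indeed, by (S1), each pair $(a,v)$ with $v\ne0$ contributes $\beta$, and each pair with $v=0$ contributes $\alpha\ge\beta$. By (S2) and Lemma 3.4, a parabola of rank two lies in $\phi^{-1}(B)$ with probability at least $\beta/2$. Hence $\beta/2\le p^{3m}\Lambda(B)$, and so
$$\Lambda(B)\ge\kappa\beta^{1+192\log p}.$$

In both cases we obtain
$$\Lambda(B)\ge\kappa\alpha^{(1+100\log p)(1+192\log p)}.$$
For $p\ge5$ we have $(1+100\log p)(1+192\log p)+5\le2\cdot10^4\log^2p$. An application of Lemma 3.2 finishes the proof. ∎

## 4. The proof of Theorem 1.5

Let $k\in\{3,4\}$ and let $C$ be the corresponding bound in Theorem 1.5. For five points, Theorem 2.1 involves cubic as well as quadratic polynomials. We first show that the cubic part costs only a factor of two in the exponent.

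**Proposition 4.1.** *Let $U_2,\dots,U_{k-1}$ be compact metrizable abelian groups with $pU_j=0$, and let $P_2,\dots,P_{k-1}$ be as in Theorem 2.1. For every measurable $f:U_2\times\cdots\times U_{k-1}\to[0,1]$,*
$$\mathbb E\prod_{i=0}^kf\big(P_2(c_i),\dots,P_{k-1}(c_i)\big)\ge\Big(\int f\Big)^C.$$

*Proof.* We first note that Theorem 3.1 holds with $V$ replaced by any compact metrizable abelian group $U$ with $pU=0$. Such a group is an inverse limit of finite vector spaces. The conditional expectations of $f$ on these finite quotients converge to $f$ in $L^1$. Moreover, $\Lambda$ is continuous in $L^1$ on $[0,1]$-valued functions, since each $P(c_i)$ is Haar distributed. This proves the proposition for $k=3$.

Let $k=4$. Let $P$ be a random polynomial of degree at most $2$ in $U_2$, and let $Q$ be an independent random polynomial in $U_3$. We compare two models: in the first $Q$ has degree at most $2$, and in the second it has degree at most $3$. In both, $\sum_i\lambda_iQ(c_i)=0$. Define
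$$F=\prod_{i=0}^1f(P(c_i),Q(c_i)),\qquad F'=\prod_{i=2}^4f(P(c_i),Q(c_i)),$$
$$Z=\Big(P,\ \sum_{i=0}^1\lambda_iQ(c_i)\Big)=\Big(P,\ -\sum_{i=2}^4\lambda_iQ(c_i)\Big).$$

In both models, the pair $(Q(c_0),Q(c_1))$ is Haar distributed and independent of $P$. The same is true of the triple $(Q(c_2),Q(c_3),Q(c_4))$. So the law of $Z$ and the functions $\mathbb E(F\mid Z)$ and $\mathbb E(F'\mid Z)$ do not depend on the model.

In the second model, the pair and the triple are conditionally independent given $Z$, by (2.1). Thus the average which we want to estimate equals
$$\mathbb E\big[\mathbb E(F\mid Z)\,\mathbb E(F'\mid Z)\big].$$
In the first model, $(P,Q)$ is a random parabola in $U_2\times U_3$, so $\mathbb E[FF']=\Lambda(f)$. By Lemma 3.3, applied in the first model, our average is at least $\Lambda(f)^2$. Item 2 of Theorem 3.1 now gives the result. ∎

*Proof of Theorem 1.5.* Fix an ergodic system, a set $A\in\mathcal A$ and $\epsilon>0$. Since $\mathbf c$ has $k+1$ distinct entries, $k<p$ and Theorem 2.1 applies.

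Write $\mathbb E(\mathbf 1_A\mid\pi)=f\circ\pi$. We regard $f$ as a function $f(z,u)$ of $z\in U_1$ and $u\in U_2\times\cdots\times U_{k-1}$. Abbreviate $\mathbf P=(P_2,\dots,P_{k-1})$. By Proposition 4.1 and Jensen's inequality,
$$J:=\int_{U_1}\mathbb E\prod_{i=0}^kf(z,\mathbf P(c_i))\,dz\ \ge\ \int_{U_1}\Big(\int f(z,u)\,du\Big)^Cdz\ \ge\ \mu(A)^C.\tag{4.1}$$

*Step 1: Returning close to the identity.* For an open subgroup $W\le U_1$, put
$$J_W=\int_{U_1}\int_W\mathbb E\prod_{i=0}^kf(z+c_iw,\mathbf P(c_i))\,dw\,dz,$$
where $dw$ is the Haar probability measure of $W$. Since $c_iw\in W$, replacing the factors one at a time gives
$$|J_W-J|\le(k+1)\sup_{w\in W}\|f(\cdot+w,\cdot)-f\|_{L^1}.$$
Translation is continuous in $L^1$, and the open subgroups form a neighbourhood base at $0$. By (4.1), we can therefore fix $W$ with
$$J_W>\mu(A)^C-\epsilon.\tag{4.2}$$

*Step 2: Averaging over the return times.* Let $H=\theta^{-1}(W)$. As $Y$ runs over the finitely many cosets of $W$, we have
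$$\sum_Y\mathbf 1_Y\big(\pi_1(T_{c_0g}x)\big)\,\mathbf 1_Y\big(\pi_1(T_{c_1g}x)\big)=\mathbf 1_W\big((c_1-c_0)\theta(g)\big)=\mathbf 1_H(g).$$
Apply Theorem 2.1 with $f_0=f_1=\mathbf 1_A\cdot(\mathbf 1_Y\circ\pi_1)$ and $f_i=\mathbf 1_A$ for $i\ge2$, and sum over $Y$. On the right-hand side, writing $P_1(t)=z+tw$, the same identity produces the factor $\mathbf 1_W(w)$. So, for every Følner sequence,
$$\lim_{N\to\infty}\frac1{|\Phi_N|}\sum_{g\in\Phi_N}\mathbf 1_H(g)\,I_{\mathbf c}(A,g)=\frac{J_W}{[U_1:W]}.\tag{4.3}$$
Taking $A=X$ in this computation shows that the averages of $\mathbf 1_H$ converge to $1/[U_1:W]$.

*Step 3: Syndeticity.* Suppose that $R^{\mathbf c}_{C,\epsilon}(A)$ is not syndetic. Then, for each $N$, its complement contains a coset $\Phi_N$ of $\operatorname{span}(e_1,\dots,e_N)$. These cosets form a Følner sequence on which $I_{\mathbf c}(A,g)\le\mu(A)^C-\epsilon$. By (4.3), $J_W\le\mu(A)^C-\epsilon$, contrary to (4.2). ∎

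**Remark 4.2.** For a pattern with $k+1$ points, parabolas are cut out by $k-2$ equations. Lemma 2.3 requires $k+1>2(k-2)$, that is, $k\le4$. For six points we have three equations in six unknowns. This is the same borderline ratio as for four-term progressions, and the degree count gives no saving.

## 5. The proof of Corollary 1.7

The usual correspondence principle need not produce an ergodic system. We use instead a random sampling version, of the kind introduced by Tao and Ziegler [TZ].

There are finitely many patterns in $\mathbb F_p$, so we may fix $\mathbf c$. Suppose that the corollary fails for some $\epsilon>0$. Then there are sets $B_j\subseteq V_j=\mathbb F_p^{n_j}$, of densities $\alpha_j$, for which the proportion of $d\in V_j$ satisfying the required inequality tends to $0$. Passing to a subsequence, we may assume that $\alpha_j\to\alpha$.

Let $X=\{0,1\}^G$, let $(T_g\xi)(u)=\xi(u+g)$, and let $A=\{\xi:\xi(0)=1\}$. Given a linear map $\psi:G\to V_j$, let $\mu_\psi$ be the law of the point
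$$u\mapsto\mathbf 1_{B_j}(x+\psi(u)),$$
where $x$ is uniform in $V_j$. This measure is invariant and $\mu_\psi(A)=\alpha_j$. Furthermore, $I_{\mathbf c}(A,g)$, computed with respect to $\mu_\psi$, is the proportion of $x$ with $x+c_i\psi(g)\in B_j$ for all $i$.

Choose $\psi(e_1),\psi(e_2),\dots$ independently and uniformly, and let $\mathbb P_j$ be the resulting law of $\mu_\psi$. The invariant probability measures on $X$ form a compact metrizable space. So, along a subsequence, $\mathbb P_j$ converges weakly to some $\mathbb P$. Since $A$ is clopen, $\mathbb P$-almost every $\mu$ satisfies $\mu(A)=\alpha$.

*Step 1: Almost every $\mu$ has no large returns.* For $g\ne0$, the vector $\psi(g)$ is uniform in $V_j$. Hence the open set
$$\{\mu:I_{\mathbf c}(A,g)>\alpha^C-\epsilon/2\}$$
has $\mathbb P_j$-measure tending to $0$, and so it is $\mathbb P$-null. As $G$ is countable, $R^{\mathbf c}_{C,\epsilon/2}(A)\subseteq\{0\}$ for $\mathbb P$-almost every $\mu$.

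*Step 2: Almost every $\mu$ is ergodic.* Let $F$ be the indicator of a cylinder set which depends only on the coordinates in $\operatorname{span}(e_1,\dots,e_r)$. For $N\in\mathbb N$, put
$$D_N(\mu)=\int\Big|\frac1N\sum_{l=r+1}^{r+N}F\circ T_{e_l}-\int F\,d\mu\Big|^2d\mu.$$
Condition on $x$ and on $\psi(e_1),\dots,\psi(e_r)$. The points $x+\psi(e_l)$ with $l>r$ are then independent and uniform. So the $N$ summands are independent, and each has mean $\int F\,d\mu_\psi$. It follows that $\int D_N\,d\mathbb P_j\le1/N$. Since $D_N$ is continuous, also $\int D_N\,d\mathbb P\le1/N$.

Let $\mathcal I$ be the $\sigma$-algebra of invariant sets. For every $N$,
$$\Big\|\mathbb E_\mu(F\mid\mathcal I)-\int F\,d\mu\Big\|_{L^2(\mu)}^2\le D_N(\mu).$$
Hence the left-hand side vanishes for $\mathbb P$-almost every $\mu$. There are countably many cylinder sets, so almost every $\mu$ is ergodic.

Any $\mu$ satisfying the conclusions of both steps contradicts Theorem 1.5. ∎

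## 6. The proof of Theorem 1.6

We place a Behrend set in the fibres of a skew product, as in [BHK] and [BZ]. The following lemma provides an ergodic system for this purpose.

**Lemma 6.1.** *Let $p\geq 5$ and let $\mathbf c$ be a pattern. Suppose that $E\subseteq\mathbb F_p^m$ has density $\alpha>0$ and that only constant parabolas lie in $E$. Then every admissible exponent $C$ satisfies $\alpha^{C-1}\le p^{-m}$.*

*Proof.* For $1\le j\le m$, define a symmetric bilinear form on $G$ by
$$b_j(g,h)=\sum_{n\ge1}\big(g_{mn+j}h_n+g_nh_{mn+j}\big).$$
Let $X=\operatorname{Hom}(G,\mathbb F_p)^m\times\mathbb F_p^m$, with its Haar measure $\mu$, and put
$$T_g\big((x_j)_j,(y_j)_j\big)=\Big(\big(x_j+b_j(g,\cdot)\big)_j,\ \big(y_j+2x_j(g)+b_j(g,g)\big)_j\Big).$$
The symmetry of the forms gives $T_gT_{g'}=T_{g+g'}$, and each $T_g$ preserves $\mu$.

*Ergodicity.* The characters of $X$ are
$$\chi_{h,\xi}(x,y)=\exp\Big(\frac{2\pi i}p\sum_j\big(x_j(h_j)+\xi_jy_j\big)\Big),\qquad h\in G^m,\ \xi\in\mathbb F_p^m.$$
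Composition with $T_g$ sends $\chi_{h,\xi}$ to a unimodular multiple of $\chi_{h',\xi}$, where $h'_j=h_j+2\xi_jg$. If $\xi\ne0$, infinitely many different characters arise in this way. So an invariant function in $L^2(\mu)$ is orthogonal to $\chi_{h,\xi}$.

If $\xi=0$, then $\chi_{h,0}$ is an eigenfunction with eigenvalue $\exp\big(\frac{2\pi i}p\sum_jb_j(g,h_j)\big)$. Suppose that $h\neq 0$. Let $n$ be the largest index at which one of the vectors $h_j$ has a non-zero coordinate, say $(h_l)_n\neq 0$. Then
$$\sum_jb_j(e_{mn+l},h_j)=(h_l)_n\ne0,$$
so the eigenvalue is non-trivial. Thus every invariant function is constant.

*Intersections.* Let $A=\{(x,y):y\in E\}$, so that $\mu(A)=\alpha$. Fix $g\ne0$. As a function of $t\in\mathbb F_p$, the $y$-coordinate of $T_{tg}(x,y)$ is the parabola
$$y+2t\,(x_j(g))_j+t^2\,(b_j(g,g))_j.$$
Its first two coefficients are independent and uniform in $\mathbb F_p^m$. It can lie in $E$ only if $y\in E$ and the linear coefficient vanishes. Therefore $I_{\mathbf c}(A,g)\le\alpha p^{-m}$ for all $g\ne0$.

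A syndetic set contains a non-zero element. Letting $\epsilon\to0$, we get $\alpha^C\le\alpha p^{-m}$. ∎

*Proof of Theorem 1.6.* Let $r=4$ for the pattern $(0,1,2,3,4)$, and let $r=3$ for the pattern $(0,1,\zeta,\zeta^2)$. Put $K=\lceil p/r\rceil$, so that $r(K-1)<p$.

The squared Euclidean norm takes at most $mp^2$ values on $\{0,\dots,K-1\}^m$. Let $E$ be its largest level set, viewed as a subset of $\mathbb F_p^m$. Its density satisfies
$$\alpha\ge\frac{r^{-m}}{mp^2}.$$
We claim that only constant parabolas lie in $E$. Let $P$ lie in $E$, and let $y_i\in\{0,\dots,K-1\}^m$ represent $P(c_i)$.

*Case 1: $\mathbf c=(0,1,2,3,4)$.* We follow Ruzsa's argument in [BHK]. For $i=0,1$, each coordinate of
$$y_i-3y_{i+1}+3y_{i+2}-y_{i+3}$$
is divisible by $p$ and has absolute value at most $4(K-1)<p$. Hence these vectors vanish. So $y_i=Y(i)$ for a polynomial $Y:\mathbb R\to\mathbb R^m$ of degree at most two. The polynomial $|Y|^2$ has degree at most four and takes the same value at five points. It is therefore constant, and so is $Y$.

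*Case 2: $\mathbf c=(0,1,\zeta,\zeta^2)$.* Every parabola satisfies
$$P(1)+P(\zeta)+P(\zeta^2)=3P(0).$$
Since $3(K-1)<p$, we have $y_1+y_2+y_3=3y_0$ in $\mathbb Z^m$. All four vectors lie on one sphere centred at the origin, so they are equal by strict convexity.

In both cases $P$ takes the same value at three or more points, which proves the claim. By Lemma 6.1, every admissible $C$ satisfies
$$(C-1)\big(m\log r+\log(mp^2)\big)\ge m\log p.$$
Letting $m\to\infty$ gives $C\ge1+\log p/\log r$.

Finally, adding points to a pattern cannot decrease $C_p$, and there are infinitely many primes $p\equiv1\pmod3$. So for each $k\ge3$ the exponents of $(k+1)$-point patterns are unbounded as $p$ varies. For $k\le2$ they are at most $k+1$, by Theorem 1.3. ∎

## References

[Be] F. A. Behrend, *On sets of integers which contain no three terms in arithmetical progression*, Proc. Nat. Acad. Sci. USA 32 (1946), 331–332.

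[BHK] V. Bergelson, B. Host and B. Kra, *Multiple recurrence and nilsequences*, with an appendix by I. Ruzsa, Invent. Math. 160 (2005), 261–303.

[BTZ] V. Bergelson, T. Tao and T. Ziegler, *Multiple recurrence and convergence results associated to $\mathbb F_p^\omega$-actions*, J. Anal. Math. 127 (2015), 329–378.

[BZ] V. Bergelson and R. Zelada, *Sets of large values of polynomial multi-correlation functions*, arXiv:2605.23050.

[BSST] A. Berger, A. Sah, M. Sawhney and J. Tidor, *Popular differences for matrix patterns*, arXiv:2102.01684.

[B+] J. Blasiak, T. Church, H. Cohn, J. Grochow, E. Naslund, W. Sawin and C. Umans, *On cap sets and the group-theoretic approach to matrix multiplication*, Discrete Anal. 2017:3.

[Ch] Q. Chu, *Multiple recurrence for two commuting transformations*, Ergodic Theory Dynam. Systems 31 (2011), 771–792.

[CDH] D. Conlon, D. Dong and G.-D. Hong, *Simultaneous popular polynomial differences over finite fields*, arXiv:2607.10051.

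[CLP] E. Croot, V. Lev and P. Pach, *Progression-free sets in $\mathbb Z_4^n$ are exponentially small*, Ann. of Math. 185 (2017), 331–337.

[DLMS] S. Donoso, A. N. Le, J. Moreira and W. Sun, *Optimal lower bounds for multiple recurrence*, Ergodic Theory Dynam. Systems 41 (2021), 379–407.

[EG] J. Ellenberg and D. Gijswijt, *On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression*, Ann. of Math. 185 (2017), 339–343.

[FL] J. Fox and L. M. Lovász, *A tight bound for Green's arithmetic triangle removal lemma in vector spaces*, Adv. Math. 321 (2017), 287–297.

[FLS] J. Fox, L. M. Lovász and L. Sauermann, *A polynomial bound for the arithmetic $k$-cycle removal lemma in vector spaces*, J. Combin. Theory Ser. A 160 (2018), 186–201.

[FK] N. Frantzikinakis and B. Kra, *Ergodic averages for independent polynomials and applications*, J. London Math. Soc. 74 (2006), 131–142.

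[Gi] D. Gijswijt, *Excluding affine configurations over a finite field*, Discrete Anal. (2023).

[Gr] B. Green, *A Szemerédi-type regularity lemma in abelian groups, with applications*, Geom. Funct. Anal. 15 (2005), 340–376.

[GT] B. Green and T. Tao, *An arithmetic regularity lemma, an associated counting lemma, and applications*, in: An Irregular Mind, Bolyai Soc. Math. Stud. 21 (2010), 261–334.

[Kh] A. Khintchine, *Eine Verschärfung des Poincaréschen "Wiederkehrsatzes"*, Compositio Math. 1 (1935), 177–179.

[SSZ] A. Sah, M. Sawhney and Y. Zhao, *Patterns without a popular difference*, Discrete Anal. 2021:8.

[Sa] L. Sauermann, *Finding solutions with distinct variables to systems of linear equations over $\mathbb F_p$*, Math. Ann. 386 (2023), 1–33.

[SZ] X. Shao and W. Zhang, *Simultaneous popular differences for polynomial and linear progressions in finite fields*, arXiv:2610.28226.

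[Ta] T. Tao, *A symmetric formulation of the Croot–Lev–Pach–Ellenberg–Gijswijt capset bound*, blog post (2016).

[TZ] T. Tao and T. Ziegler, *The inverse conjecture for the Gowers norm over finite fields via the correspondence principle*, Anal. PDE 3 (2010), 1–20.
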